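\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Ccal}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Kcal}{\mathscr{K}}
\newcommand{\Rcal}{\mathscr{R}}
\newcommand{\Ucal}{\mathscr{U}}
\newcommand{\QA}{\mathscr{Q}_{\mathscr{A}}}
\newcommand{\test}{\mathscr{T}_{\mathscr{A}}}
\newcommand{\tigma}{\tilde{\sigma}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
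\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[$\Gamma$-convergence in data-driven fluid mechanics]
{$\Gamma$-convergence in data-driven viscous fluid mechanics -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lienstromberg, Schiffer and Schubert proved that the data-driven functionals of
stationary incompressible flow, with or without inertia, $\Gamma$-converge when the
data sets converge. The density of the limit is the $\mathscr{A}$-quasiconvex envelope
of the distance to the limiting data. We give a short and self-contained proof of this
theorem under weaker hypotheses. The main step is an averaging estimate, by which
truncation at a well-chosen level in a fixed bounded range almost preserves the
differential constraints. The proof uses no equi-integrable modification of sequences,
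no Young measures, no earlier semicontinuity or relaxation theorem, and no coercivity
estimate for the boundary value problem.
\end{abstract}

\maketitle

\section{Introduction}

This article contains a short proof of the $\Gamma$-convergence theorem of
\textsc{Lienstromberg}, \textsc{Schiffer} \& \textsc{Schubert} \cite{LSS} for
data-driven models of viscous fluids. A stationary incompressible flow in a bounded
$C^1$-domain $\Omega\subset\R^d$, $d\ge2$, has a velocity $u$, a pressure $\pi$, a
strain rate $\epsilon$ and a viscous stress $\tigma$. Under a force $f$ they obey
\begin{equation}\label{eq:system}
\begin{cases}
\epsilon=e(u):=\tfrac12\left(\nabla u+\nabla u^T\right)\\
\Div u=0\\
-\Div\tigma=f-\nabla\pi-\kappa\,(u\cdot\nabla)u,
\end{cases}
\end{equation}
where $\kappa=0$ for an inertialess fluid and $\kappa=1$ for a fluid with inertia.
Classically, this system is closed by a constitutive law. In the data-driven approach,
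which originates in solid mechanics \cite{KO,CMO18}, one looks instead for the solution
of \eqref{eq:system} that is closest to a set of measured strain-stress pairs.

\subsection{The Data-Driven Problem.}
Let $Y$ be the space of symmetric trace-free $d\times d$ matrices, let $Z=Y\times Y$,
and fix $1<p,q<\infty$ with $1/p+1/q=1$. A \emph{data set} is a closed, nonempty set
$\D\subset Z$. For $z=(z_1,z_2)\in Z$ we put
\[
N(z)=\tfrac1p|z_1|^p+\tfrac1q|z_2|^q
\quad\text{and}\quad
\dist(z,\D)=\min_{y\in\D}N(z-y).
\]
The \emph{constraint set} $\Ccal$ consists of all
$v=(\epsilon,\tigma)\in V:=L_p(\Omega;Y)\times L_q(\Omega;Y)$ that satisfy
\eqref{eq:system} together with Dirichlet, Navier-slip or Neumann conditions on given
parts of $\partial\Omega$, see Section~\ref{sec:constraint}. For data sets $\D_n$ and
$\D$ we consider
\begin{equation}\label{eq:I}
I_n(v)=\int_\Omega\dist(v,\D_n)\dd x
\quad\text{and}\quad
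I^\ast(v)=\int_\Omega\QA\dist(v,\D)\dd x,\qquad v\in\Ccal,
\end{equation}
and we set $I_n=I^\ast=\infty$ on $V\setminus\Ccal$. Here $\QA$ is the
$\A$-quasiconvex envelope of Definition~\ref{def:free}. The following notions are those
of \cite[Definition~1.1 and Lemma~5.9]{LSS}.

\begin{definition}\label{def:data}
We write $\D_n\to\D$ if there are $b_n\to0$ and $L_n\to\infty$ such that
\begin{enumerate}[label=(\roman*)]
\item $\dist(y,\D_n)\le b_n(1+N(y))$ for all $y\in\D$ with $N(y)<L_n$;
\item $\dist(y,\D)\le b_n(1+N(y))$ for all $y\in\D_n$ with $N(y)<L_n$.
\end{enumerate}
We call $\D$ \emph{$(p,q)$-coercive} if there are $c_1\in\R$ and $c_2>0$ such that
\begin{equation}\label{eq:coercive}
|y_1|^p+|y_2|^q<c_1\,y_1\cdot y_2+c_2\quad\text{for all }y\in\D.
\end{equation}
\end{definition}

\subsection{The Approach via Equi-Integrable Sequences.}
The difficulty in passing from $I_n$ to $I^\ast$ is that Definition~\ref{def:data}
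controls the data only on bounded sets, while a weakly convergent sequence may
concentrate. In \cite{LSS} a given sequence is therefore replaced by an equi-integrable
one with the same differential constraints and boundary values
\cite[Theorem~3.9]{LSS}. On such sequences the functionals converge uniformly
\cite[Theorem~4.5]{LSS}, which reduces the problem to a single data set
\cite[Theorem~3.6]{LSS}. That case rests on $(p,q)$-versions of the
lower-semicontinuity theorem of \textsc{Fonseca} \& \textsc{M\"uller} \cite{FM} and of
the relaxation theorem of \textsc{Braides}, \textsc{Fonseca} \& \textsc{Leoni}
\cite{BFL}, whose proofs use Young measures. Finally, recovery sequences are kept
bounded by coercivity estimates for each type of boundary condition
\cite[Lemmas~5.8 and~5.13]{LSS}.

We know of no other proof of the theorem. The theory of \cite{FM} is carried over to the
time-dependent problem in \cite{SX}. For $\Gamma$-compactness under differential
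constraints we refer to \cite{ADZ,DFF}, and for $\A$-free truncation as a tool for
higher integrability to \cite{Sch}.

\subsection{A Direct Approach and Main Result.}
We prove the following statement, which contains both the linear and the semilinear
result \cite[Theorems~5.11 and~5.15]{LSS}.
\begin{itemize}
\item \textbf{$\Gamma$-convergence} (Theorem~\ref{thm:main}): If $\D_n\to\D$ and $\D$
is $(p,q)$-coercive, then $I_n$ $\Gamma$-converges to $I^\ast$ with respect to weak
convergence in $V$, for all exponents and boundary conditions admitted in \cite{LSS}.
\end{itemize}
Unlike in \cite{LSS}, the sets $\D_n$ need not be coercive. For fluids with inertia we
also allow a Neumann boundary, and inhomogeneous velocity data when $p\le2$.

In place of the chain of results described above we use a single estimate. Let $\Rcal$
be the singular integral operator that maps a periodic field to the part of it that
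violates the linear constraints.
\begin{itemize}
\item \textbf{Good truncation levels} (Lemma~\ref{lem:trunc}): If $\Rcal w=0$ and
$T>1$, then there is $t\in[T,T^2]$ with
\[
\int N\bigl(\Rcal(w\,1_{\{N(w)\le t\}})\bigr)\dd x\le\frac{C}{\log T}\int N(w)\dd x.
\]
\end{itemize}
The range $[T,T^2]$ does not depend on $w$. A truncated sequence thus stays in a fixed
bounded subset of $Z$, where $\D_n$ may be replaced by $\D$, and it is almost admissible
in the infimum that defines $\QA$. This gives the liminf-inequality directly. Since the
truncated fields are never required to lie in $\Ccal$, no boundary values have to be
restored. For the limsup-inequality we place one compactly supported oscillation in each
cube of a fine grid. These oscillations are bounded cube by cube, so the boundary
conditions do not enter here either.

Several ideas are borrowed. Truncating and then projecting is the idea behind
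\cite[Lemma~2.15]{FM}. The computation in Lemma~\ref{lem:trunc} is the one that proves
the Marcinkiewicz interpolation theorem, and it is related to the commutator estimates
of \cite{JRW,IS}. Levels in a bounded range are selected for the Lipschitz truncation in
\cite{DMS}. Our potential is an explicit instance of the idea of \textsc{Rai\c{t}\u{a}}
\cite{Rai} to clear the denominator of a Fourier projection, and we cut it off as he
does. The reduction to step functions is classical, see \cite{Dac}. The use of the null
Lagrangian $\epsilon\cdot\tigma$ comes from \cite{CMO20,LSS}, and the absorption of
$u\otimes u$ into the stress from \cite{LSS}.

\subsection{Outline of the Paper.}
Section~\ref{sec:setting} lists the classical inequalities that we quote and introduces
the potential. In Section~\ref{sec:bounds} we prove the lower and the upper bound for
general integrands and without boundary conditions. Section~\ref{sec:data} shows that
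distance functions are integrands of this kind. Boundary conditions and inertia appear
in Section~\ref{sec:fluid}, where the proof is completed.

\section{Functional Analytic Setting}\label{sec:setting}

\subsection{Notation and classical inequalities}
We write $V(U)=L_p(U;Y)\times L_q(U;Y)$ and $Q=(0,1)^d$, and we identify functions on
$Q$ with functions on the torus $\T_d$. On $\T_d$, the operator $\Delta^{-1}$ is the
inverse Laplacian on functions of mean zero and annihilates constants. The trace-free
part of a matrix $S$ is $\dev S$. By convexity, for each $\delta>0$ there is $C_\delta$
with
\begin{equation}\label{eq:N}
N(z+z')\le(1+\delta)N(z)+C_\delta N(z'),\qquad z,z'\in Z.
\end{equation}
Apart from the basic theory of Sobolev spaces, we quote only three results.
\begin{itemize}
\item \textbf{Calder\'on--Zygmund inequality} \cite{Gra}: The operators
$\partial_i\partial_j\Delta^{-1}$ are bounded on $L_r(\T_d)$ for $1<r<\infty$. Hence
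$\partial^\alpha\Delta^{-2}$ is bounded on $L_r(\T_d)$ if $|\alpha|=4$ and, by
Poincar\'e's inequality and Rellich's theorem, compact if $|\alpha|\le3$.
\item \textbf{Korn's inequality} \cite{MNRR}: We have
$\|u\|_{W^1_p(\Omega)}\le C\|e(u)\|_{L_p(\Omega)}$ for all $u\in W^1_p(\Omega;\R^d)$
that vanish on a fixed nonempty, relatively open part of $\partial\Omega$. For arbitrary
$u$ the same holds after subtracting a suitable affine map with skew-symmetric gradient.
\item \textbf{Ne\v{c}as' inequality} \cite{Nec}: We have
$\|\pi-\fint_\Omega\pi\|_{L_q(\Omega)}\le C\|\nabla\pi\|_{W^{-1}_q(\Omega)}$ for all
$\pi\in L_q(\Omega)$.
\end{itemize}

\subsection{The differential constraints and their potential}

\begin{definition}\label{def:free}
A $Z$-valued field $w=(w_1,w_2)$ on an open set or on $\T_d$ is \emph{$\A$-free} if there
are distributions $\zeta$ and $\rho$ on that set such that
\begin{equation}\label{eq:free}
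w_1=e(\zeta),\qquad\Div\zeta=0,\qquad\Div w_2=\nabla\rho.
\end{equation}
Let $\test$ be the space of smooth $\A$-free fields on $\T_d$ with mean zero. The
\emph{$\A$-quasiconvex envelope} of a continuous function $F\colon Z\to[0,\infty)$ is
\[
\QA F(z)=\inf_{\psi\in\test}\int_{\T_d}F(z+\psi)\dd x.
\]
\end{definition}

In \cite{LSS} the condition on $\psi_1$ is written as $\curl\curl^T\psi_1=0$. This gives
the same space $\test$. Indeed, symmetric gradients solve this equation, and contracting
two of its indices yields $\Delta\psi_1=2e(\Div\psi_1)$. Thus $\psi_1=e(\zeta)$ for
$\zeta=2\Delta^{-1}\Div\psi_1$, and $\Div\zeta=\tr\psi_1=0$.

For $Y$-valued $M$ and $Z$-valued $\Phi$ we define
\[
\Ucal M=2(\Delta-\nabla\Div)\Div M
\quad\text{and}\quad
\B\Phi=\bigl(e(\Ucal\Phi_1),\ \Delta^2\Phi_2-e(\Ucal\Phi_2)\bigr).
\]
The operator $\B$ is homogeneous of order four and does not mix the two components.

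\begin{lemma}\label{lem:B}
The following holds on any open set and on $\T_d$.
\begin{enumerate}[label=(\roman*)]
\item $\B\Phi$ is $\A$-free, with $\zeta=\Ucal\Phi_1$ and $\rho=\Delta\Div\Div\Phi_2$.
\item If $w$ is $\A$-free, then $\B w=\Delta^2w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use that $2\Div e(\zeta)=\Delta\zeta$ if $\Div\zeta=0$.

\noindent\textbf{(i)} Since $\Div\Ucal M=0$, the field $\B\Phi$ is $Z$-valued, and
$\Div e(\Ucal M)=\Delta^2\Div M-\nabla\Delta\Div\Div M$.

\noindent\textbf{(ii)} We have $\Ucal w_1=(\Delta-\nabla\Div)\Delta\zeta=\Delta^2\zeta$
and $\Ucal w_2=2(\Delta-\nabla\Div)\nabla\rho=0$.
\end{proof}

We use $\B$ in two ways. First, for open $U\subset\R^d$ let
$\Kcal(U)=\{\B\Phi\colon\Phi\in C_c^\infty(U;Z)\}$. A field $w\in\Kcal(U)$ satisfies
\eqref{eq:free} with smooth, compactly supported $\zeta$ and $\rho$, so that
\begin{equation}\label{eq:null}
\int_Uw\dd x=0
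\quad\text{and}\quad
\int_Uw_1\cdot w_2\dd x=-\int_U\zeta\cdot\nabla\rho\dd x=0.
\end{equation}
Second, on $\T_d$ we set
\[
\Rcal w=w-\B\Delta^{-2}w.
\]
Then $w-\Rcal w\in\test$ for smooth $w$. Fix $a\in(0,1)$ with $(1-a)\min\{p,q\}>1$. The
Calder\'on--Zygmund inequality in $L_{\theta p}$ and $L_{\theta q}$ gives
\begin{equation}\label{eq:CZ}
\int_QN(\Rcal w)^\theta\dd x\le C\int_QN(w)^\theta\dd x,
\qquad\theta\in\{1-a,\,1,\,1+a\}.
\end{equation}

\section{Lower and Upper Bound -- Truncation and Relaxation}\label{sec:bounds}

In this section $F_n,F\colon Z\to[0,\infty)$ are functions with the following
properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} For each $\delta>0$ there is $C_\delta$ such that every
$G\in\{F,F_1,F_2,\dots\}$ satisfies
\[
G(z)\le(1+\delta)G(z')+C_\delta N(z-z'),\qquad z,z'\in Z.
\]
\item\label{H2} $F_n\to F$ uniformly on bounded sets.
\item\label{H3} There are $\gamma\in\R$ and $C>0$ with
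$N(z)\le\gamma\,z_1\cdot z_2+C(1+F(z))$ for all $z\in Z$.
\end{enumerate}
Replacing $z,z'$ by $z+\psi,z'+\psi$ and integrating, we see that \ref{H1} also holds for
$G=\QA F$. By \ref{H1}, each of these functions $G$ is continuous, satisfies
$G\le2G(0)+CN$, and defines a strongly continuous functional $v\mapsto\int G(v)\dd x$.
Moreover, integrating \ref{H1} and letting first $n\to\infty$ and then $\delta\to0$ shows
that
\begin{equation}\label{eq:perturb}
\int_\Omega F_n(v_n+r_n)\dd x-\int_\Omega F_n(v_n)\dd x\longrightarrow0
\quad\text{if $v_n$ is bounded and $r_n\to0$ in $V$},
\end{equation}
and likewise with $F$ in place of $F_n$.

Both bounds are first proved for constant $v$ and then extended by step functions. Let
$\Omega_j$ be the union of the open dyadic cubes of side $2^{-j}$ contained in $\Omega$.
For $v\in V$, let $v^j$ equal the mean of $v$ on each of these cubes and vanish elsewhere.
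Then $|\Omega\setminus\Omega_j|\to0$ and $v^j\to v$ in $V$, and therefore
\begin{equation}\label{eq:step}
\int_{\Omega_j}\QA F(v^j)\dd x\longrightarrow\int_\Omega\QA F(v)\dd x.
\end{equation}

\subsection{Good truncation levels}
For $t>0$ we write $[w]_t=w\,1_{\{N(w)\le t\}}$.

\begin{lemma}\label{lem:trunc}
For every $w\in V(Q)$ and $T>1$ there is $t\in[T,T^2]$ such that
\[
\int_QN(\Rcal[w]_t)\dd x
\le\frac{C}{\log T}\int_QN(w)\dd x+CT^{2a}\int_QN(\Rcal w)^{1-a}\dd x,
\]
where $C$ depends only on $d$, $p$ and $a$.
\end{lemma}

\begin{proof}
Apply the inequality $s\le t^{-a}s^{1+a}+t^as^{1-a}$ to $s=N(\Rcal[w]_t)$, and write
$\Rcal[w]_t=\Rcal w-\Rcal(w-[w]_t)$ in its last term. By \eqref{eq:CZ},
\begin{align*}
\int_QN(\Rcal[w]_t)\dd x
&\le Ct^{-a}\int_{\{N(w)\le t\}}N(w)^{1+a}\dd x+Ct^a\int_{\{N(w)>t\}}N(w)^{1-a}\dd x\\
&\quad+Ct^a\int_QN(\Rcal w)^{1-a}\dd x.
\end{align*}
By Fubini's theorem, each of the first two terms on the right has integral
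$\frac Ca\int_QN(w)\dd x$ over $(0,\infty)$ with respect to $\mathrm{d}t/t$. The interval
$[T,T^2]$ has measure $\log T$, so it contains a level $t$ at which their sum is at most
$\frac{2C}{a\log T}\int_QN(w)\dd x$.
\end{proof}

Our sequences are $\A$-free in the open cube, but not across its faces. This defect
disappears in the limit when it is measured with the exponent $1-a$.

\begin{lemma}\label{lem:defect}
If $w_n\wto0$ in $V(Q)$ and each $w_n$ is $\A$-free in $Q$, then
$\int_QN(\Rcal w_n)^{1-a}\dd x\to0$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(Q;[0,1])$. By Lemma~\ref{lem:B}(ii) and the product rule,
$(\Delta^2-\B)(\chi w_n)=\sum_{|\alpha|\le3}\partial^\alpha(c_\alpha w_n)$ on $\T_d$. The
coefficients $c_\alpha$ are smooth, compactly supported in $Q$ and independent of $n$,
and they do not mix the two components. Applying $\Delta^{-2}$ and using the compactness
of $\partial^\alpha\Delta^{-2}$, we get
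\[
\Rcal(\chi w_n)=\int_Q\chi w_n\dd x+\sum_{|\alpha|\le3}\partial^\alpha\Delta^{-2}(c_\alpha w_n)
\longrightarrow0\quad\text{strongly in }V(Q).
\]
For the remainder, \eqref{eq:CZ} and H\"older's inequality give
\[
\int_QN\bigl(\Rcal((1-\chi)w_n)\bigr)^{1-a}\dd x
\le C\,|Q\cap\{\chi\ne1\}|^a\Bigl(\int_QN(w_n)\dd x\Bigr)^{1-a}.
\]
By the choice of $\chi$, this can be made arbitrarily small, uniformly in $n$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
Let $v\in V$, and let $w_n\wto0$ in $V$ with each $w_n$ being $\A$-free in $\Omega$. Then
\[
\int_\Omega\QA F(v)\dd x\le\liminf_{n\to\infty}\int_\Omega F_n(v+w_n)\dd x.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: A constant $v=z$ on a cube.}
By translation and scaling we may take the cube to be $Q$. For all $w\in V(Q)$ we have
\begin{equation}\label{eq:jensen}
\QA F(z)\le\int_QF(z+w-\Rcal w)\dd x
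\le(1+\delta)\int_QF(z+w)\dd x+C_\delta\int_QN(\Rcal w)\dd x.
\end{equation}
The first inequality holds for smooth periodic $w$ by the definition of $\QA F$, and for
all $w$ by density. The second is \ref{H1}.

Let $M=\sup_n\int_QN(w_n)\dd x$ and fix $T>1$. By Lemmas~\ref{lem:trunc}
and~\ref{lem:defect} there are $t_n\in[T,T^2]$ such that $\tilde w_n=[w_n]_{t_n}$
satisfies
\[
\limsup_{n\to\infty}\int_QN(\Rcal\tilde w_n)\dd x\le\frac{CM}{\log T}.
\]
The set $\{N(w_n)>t_n\}$ has measure at most $M/T$, and $\tilde w_n$ vanishes on it.
Outside this set, $\tilde w_n=w_n$ and $N(w_n)\le T^2$. As $F_n\ge0$, it follows that
\[
\int_QF(z+\tilde w_n)\dd x
\le\int_QF_n(z+w_n)\dd x+\sup_{N(y)\le T^2}|F-F_n|(z+y)+\frac{MF(z)}{T}.
\]
The supremum tends to zero by \ref{H2}. Thus \eqref{eq:jensen} with $w=\tilde w_n$ yields
\[
\QA F(z)\le(1+\delta)\Bigl(\liminf_{n\to\infty}\int_QF_n(z+w_n)\dd x+\frac{MF(z)}{T}\Bigr)
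+\frac{C_\delta CM}{\log T}.
\]
Now let $T\to\infty$ and then $\delta\to0$.

\smallskip
\noindent\textbf{Step 2: General $v$.}
We apply Step~1 on each cube of $\Omega_j$, sum, and use \ref{H1}:
\begin{align*}
\int_{\Omega_j}\QA F(v^j)\dd x
&\le\liminf_{n\to\infty}\int_\Omega F_n(v^j+w_n)\dd x\\
&\le(1+\delta)\liminf_{n\to\infty}\int_\Omega F_n(v+w_n)\dd x+C_\delta\int_\Omega N(v^j-v)\dd x.
\end{align*}
The claim follows from \eqref{eq:step} on letting $j\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For every $v\in V$ there are $w_n\in\Kcal(\Omega)$ with $w_n\wto0$ in $V$ and
\[
\limsup_{n\to\infty}\int_\Omega F_n(v+w_n)\dd x\le\int_\Omega\QA F(v)\dd x.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: One cube.}
We claim that for every $z\in Z$, $\eta\in(0,1]$ and every dyadic cube $Q'$ there is
$w\in\Kcal(Q')$ with
\begin{equation}\label{eq:cell}
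\fint_{Q'}F(z+w)\dd x\le\QA F(z)+\eta
\quad\text{and}\quad
\fint_{Q'}N(w)\dd x\le C(1+N(z)),
\end{equation}
where $C$ is independent of $z$, $\eta$ and $Q'$. By scaling, let $Q'=Q$. Take
$\psi\in\test$ and $\chi\in C_c^\infty(Q;[0,1])$. By Lemma~\ref{lem:B}(ii), the field
$\Psi=\Delta^{-2}\psi$ satisfies $\B\Psi=\psi$. For integers $k\to\infty$, the fields
$\psi_k=k^{-4}\B(\chi\Psi(k\,\cdot))\in\Kcal(Q)$ therefore equal
$\chi\psi(k\,\cdot)+O(1/k)$, uniformly on $Q$. Hence
\[
\limsup_{k\to\infty}\int_QF(z+\psi_k)\dd x
\le\int_QF(z+\psi)\dd x+|Q\cap\{\chi\ne1\}|\max_{|y|\le\|\psi\|_\infty}F(z+y).
\]
Choosing $\psi$, $\chi$ and $k$ in this order, we obtain $w=\psi_k$ with the first
property in \eqref{eq:cell}. The second follows from the first. Indeed, \ref{H3},
\eqref{eq:null} and $|z_1\cdot z_2|\le N(z)$ give
\[
\int_QN(z+w)\dd x\le\gamma\,z_1\cdot z_2+C\bigl(2+\QA F(z)\bigr)\le C(1+N(z)),
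\]
and it remains to use \eqref{eq:N}.

\smallskip
\noindent\textbf{Step 2: General $v$.}
On each cube of $\Omega_j$ we apply Step~1 with $z=v^j$ and $\eta=1/j$. Let
$w^j\in\Kcal(\Omega)$ be the sum of the resulting fields. By \eqref{eq:cell}, the sequence
$w^j$ is bounded in $V$. It has mean zero on every dyadic cube of side $2^{-j}$, so
$w^j\wto0$. By \eqref{eq:perturb}, \eqref{eq:cell} and \eqref{eq:step},
\[
\limsup_{j\to\infty}\int_\Omega F(v+w^j)\dd x
=\limsup_{j\to\infty}\int_\Omega F(v^j+w^j)\dd x
\le\int_\Omega\QA F(v)\dd x.
\]
For fixed $j$, dominated convergence shows that
$\int_\Omega F_n(v+w^j)\dd x\to\int_\Omega F(v+w^j)\dd x$. We may thus take
$w_n=w^{j(n)}$ with $j(n)\to\infty$ sufficiently slowly.
\end{proof}

\section{Distance Functions of Converging Data Sets}\label{sec:data}

\begin{lemma}\label{lem:data}
Let $\D_n\to\D$ and let $\D$ be $(p,q)$-coercive. Then $F_n=\dist(\cdot,\D_n)$ and
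$F=\dist(\cdot,\D)$ satisfy \ref{H1}--\ref{H3}.
\end{lemma}

\begin{proof}
\textbf{\ref{H1}} By \eqref{eq:N} we have
$N(z-y)\le(1+\delta)N(z'-y)+C_\delta N(z-z')$. Minimise over $y$ in the data set.

\smallskip
\noindent\textbf{\ref{H2}} Since $F$ is continuous, it suffices to show that
$F_n(z_n)\to F(z)$ whenever $z_n\to z$. By Definition~\ref{def:data}(i), a point of $\D$
nearest to $z$ is a limit of points of $\D_n$. Hence $\limsup_nF_n(z_n)\le F(z)$. In
particular, points $y_n\in\D_n$ nearest to $z_n$ form a bounded sequence. By
Definition~\ref{def:data}(ii), all its accumulation points lie in $\D$. Hence
$\liminf_nF_n(z_n)\ge F(z)$.

\smallskip
\noindent\textbf{\ref{H3}} Let $y\in\D$ be nearest to $z$, so that $N(y-z)=F(z)$. We use
\eqref{eq:N} and \eqref{eq:coercive}, and then expand $y=z+(y-z)$ in the product and
apply Young's inequality:
\[
N(z)\le2c_1\,y_1\cdot y_2+2c_2+CF(z)
\le2c_1\,z_1\cdot z_2+\tfrac12N(z)+C(1+F(z)).
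\]
This is \ref{H3} with $\gamma=4c_1$.
\end{proof}

\section{The Data-Driven Problem with and without Inertia}\label{sec:fluid}

\subsection{The constraint set}\label{sec:constraint}
Let $\Gamma_D,\Gamma_R,\Gamma_N$ be disjoint, relatively open sets that cover
$\partial\Omega$ up to an $\mathcal H^{d-1}$-null set, and let $\nu$ be the outer normal.
The velocity is required to satisfy
\begin{equation}\label{eq:bc}
u=g\ \text{ on }\Gamma_D
\quad\text{and}\quad
u\cdot\nu=g_\nu\ \text{ on }\Gamma_R,
\end{equation}
for given $g,g_\nu$ of class $W^{1-1/p}_p$. For the total stress $\sigma=\tigma-\pi\id$
we require that $\sigma\nu=h$ on $\Gamma_N$, and that $\sigma\nu+\lambda u$ has
tangential part $h_\tau$ on $\Gamma_R$, where $\lambda\ge0$. As $\sigma$ is merely in
$L_q$, these conditions and the force balance are understood in the usual weak sense:
\begin{equation}\label{eq:weak}
\int_\Omega\sigma\cdot\nabla\varphi+\kappa\,(u\cdot\nabla)u\cdot\varphi\dd x
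+\lambda\int_{\Gamma_R}u\cdot\varphi\dd\mathcal H^{d-1}=\ell(\varphi)
\quad\text{for all }\varphi\in X.
\end{equation}
Here $X$ is the space of all $\varphi\in W^1_p(\Omega;\R^d)$ with $\varphi=0$ on
$\Gamma_D$ and $\varphi\cdot\nu=0$ on $\Gamma_R$. The load
$\ell(\varphi)=\langle f,\varphi\rangle+\langle h_\tau,\varphi\rangle+\langle h,\varphi\rangle$
may be any element of the dual space $X'$. Thus $(\epsilon,\tigma)\in V$ belongs to
$\Ccal$ if there are $u\in W^1_p(\Omega;\R^d)$ and $\pi\in L_q(\Omega)$ such that
$\epsilon=e(u)$, \eqref{eq:bc} and \eqref{eq:weak} hold. Note that then
$\Div u=\tr\epsilon=0$.

We keep the following assumptions from \cite{LSS}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Either $\Gamma_D\ne\emptyset$, or $\kappa=0$ and
$\Gamma_N=\partial\Omega$.
\item\label{S2} If $\Gamma_R\ne\emptyset$, then $p\ge2d/(d+1)$.
\item\label{S3} If $\kappa=1$, then $p>3d/(d+2)$.
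\end{enumerate}
For $p\ge2d/(d+1)$ the trace maps $W^1_p(\Omega)$ boundedly into $L_2(\partial\Omega)$.
For $p>3d/(d+2)$ the embedding $W^1_p(\Omega)\hookrightarrow L_{2q}(\Omega)$ is compact.
Since $\frac1{2q}+\frac1p+\frac1{2q}=1$, the terms of \eqref{eq:weak} that contain $u$
are therefore given by bounded multilinear forms on $W^1_p$, and they are sequentially
weakly continuous in $u$. Moreover,
\begin{equation}\label{eq:S}
u_n\wto u\ \text{ in }W^1_p
\quad\Longrightarrow\quad
S_n:=\kappa\,(u_n\otimes u_n-u\otimes u)\to0\ \text{ in }L_q.
\end{equation}

The next lemma is all that we need to know about $\Ccal$.

\begin{lemma}\label{lem:C}
Assume \ref{S1}--\ref{S3}.
\begin{enumerate}[label=(\roman*)]
\item If $v_n\in\Ccal$ and $v_n\wto v$ in $V$, then $v\in\Ccal$. Along a subsequence,
$v_n=v+w_n+r_n$, where $w_n$ is $\A$-free in $\Omega$, $w_n\wto0$ and $r_n\to0$ in $V$.
\item If $v\in\Ccal$, $w_n\in\Kcal(\Omega)$ and $w_n\wto0$ in $V$, then there are
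$r_n\to0$ in $V$ with $v+w_n+r_n\in\Ccal$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we take $r_n=(0,\dev S_n)$, with $S_n$ as in \eqref{eq:S}. We use that
$\Div S_n=\kappa(u_n\cdot\nabla)u_n-\kappa(u\cdot\nabla)u$ if $u_n$ and $u$ are
divergence-free.

\smallskip
\noindent\textbf{(i)} Let $u_n$ and $\pi_n$ belong to $v_n=(\epsilon_n,\tigma_n)$. If
$\Gamma_D\ne\emptyset$, Korn's inequality for $u_n-u_1$ shows that $u_n$ is bounded in
$W^1_p$. In the other case of \ref{S1}, the velocity enters only through $e(u_n)$, so
Korn's inequality allows us to choose it bounded. By \eqref{eq:weak}, the functionals
$\varphi\mapsto\int_\Omega\pi_n\Div\varphi\dd x$ are then bounded in $X'$, and Ne\v{c}as'
inequality bounds $\pi_n-\fint_\Omega\pi_n$ in $L_q$. If some $\varphi\in X$ has
$\int_\Omega\Div\varphi\dd x\ne0$, this test function bounds the means of $\pi_n$.
Otherwise the means do not enter \eqref{eq:weak}, and we set them to zero.

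Along a subsequence, $u_n\wto u$ in $W^1_p$ and $\pi_n\wto\pi$ in $L_q$. The conditions
\eqref{eq:bc} and \eqref{eq:weak} pass to the limit, so $v=(e(u),\tigma)\in\Ccal$.
Subtracting the two force balances gives
\[
\Div(\tigma_n-\tigma-\dev S_n)=\nabla\bigl(\pi_n-\pi+\tfrac1d\tr S_n\bigr)
\quad\text{in }\Omega.
\]
Hence $w_n=v_n-v-r_n$ is $\A$-free, with $\zeta=u_n-u$, and $r_n\to0$ by \eqref{eq:S}.

\smallskip
\noindent\textbf{(ii)} Let $u$ and $\sigma$ be a velocity and a total stress for $v$.
Write $w_n=(e(\zeta_n),\tau_n)$ and $\Div\tau_n=\nabla\rho_n$, with $\zeta_n,\rho_n$
smooth and compactly supported. By Korn's inequality, $u_n:=u+\zeta_n\wto u$ in $W^1_p$,
so $r_n\to0$. Put
\[
\sigma_n=\sigma+\tau_n-\rho_n\id+S_n.
\]
Then $(e(u_n),\dev\sigma_n)=v+w_n+r_n$. The differences $u_n-u$ and $\sigma_n-\sigma$
have compact support in $\Omega$, and $\Div(\sigma_n-\sigma)=\Div S_n$. Thus $u_n$
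satisfies \eqref{eq:bc}, and the left-hand side of \eqref{eq:weak} is the same for
$(u_n,\sigma_n)$ as for $(u,\sigma)$. This holds first for
$\varphi\in C^\infty(\overline\Omega;\R^d)$, and then for all $\varphi\in W^1_p$ by
density. Hence $v+w_n+r_n\in\Ccal$.
\end{proof}

\subsection{$\Gamma$-convergence}
As in \cite{LSS}, $\Gamma$-convergence is meant sequentially and with respect to the weak
topology of $V$.

\begin{theorem}[$\Gamma$-convergence in the linear and the semilinear setting]
\label{thm:main}
Let $\kappa\in\{0,1\}$ and assume \ref{S1}--\ref{S3}. Let $\D_n,\D\subset Y\times Y$ be
closed, nonempty sets such that $\D_n\to\D$ and $\D$ is $(p,q)$-coercive. Then the
functionals $I_n$ in \eqref{eq:I} $\Gamma$-converge to $I^\ast$. That is, for every
$v\in V$:
\begin{enumerate}[label=(\roman*)]
\item every sequence $v_n\wto v$ satisfies $I^\ast(v)\le\liminf_{n\to\infty}I_n(v_n)$;
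\item some sequence $v_n\wto v$ satisfies $\limsup_{n\to\infty}I_n(v_n)\le I^\ast(v)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:data}, Section~\ref{sec:bounds} applies to $F=\dist(\cdot,\D)$ and to
any subsequence of $F_n=\dist(\cdot,\D_n)$.

\smallskip
\noindent\textbf{(i)} We may assume that the limit inferior is finite and, after passing
to a subsequence, that it is a limit and that all $v_n$ lie in $\Ccal$. By
Lemma~\ref{lem:C}(i) we have $v\in\Ccal$, and $v_n=v+w_n+r_n$ along a further
subsequence. Now \eqref{eq:perturb} and Proposition~\ref{prop:lower} give
\[
\lim_{n\to\infty}I_n(v_n)=\lim_{n\to\infty}\int_\Omega F_n(v+w_n)\dd x\ge I^\ast(v).
\]

\noindent\textbf{(ii)} If $v\notin\Ccal$, take $v_n=v$. If $v\in\Ccal$, take $w_n$ from
Proposition~\ref{prop:upper} and $r_n$ from Lemma~\ref{lem:C}(ii). Then $v_n=v+w_n+r_n$
lies in $\Ccal$ and converges weakly to $v$. By \eqref{eq:perturb},
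\[
\limsup_{n\to\infty}I_n(v_n)=\limsup_{n\to\infty}\int_\Omega F_n(v+w_n)\dd x\le I^\ast(v).
\qedhere
\]
\end{proof}

\begin{remark}
The hypotheses of \cite{LSS} that we have dropped remain useful for a separate purpose,
the compactness of approximate minimisers. Suppose that all $\D_n$ satisfy
\eqref{eq:coercive} with the same constants and with the physical sign $c_1\ge0$. If
$\kappa=1$, suppose also that $\Gamma_N=\emptyset$, and that either $p>2$ or the data in
\eqref{eq:bc} vanish. Let $\Ccal\ne\emptyset$ and fix a divergence-free $u_0$ satisfying
\eqref{eq:bc}, with $u_0=0$ for vanishing data. For $v\in\Ccal$, test \eqref{eq:weak}
with $\varphi=u-u_0$. The pressure drops out and $\lambda\int_{\Gamma_R}|u|^2$ has a
favourable sign. For $\kappa=1$, the cubic term
$\int_\Omega(\varphi\cdot\nabla)\varphi\cdot\varphi\dd x$ vanishes because
$\varphi\cdot\nu=0$ on $\partial\Omega$. With Korn's inequality we obtain
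\[
\int_\Omega\epsilon\cdot\tigma\dd x
\le C\bigl(1+\|\epsilon\|_{L_p}+\|\tigma\|_{L_q}
+\kappa\|u_0\|_{W^1_p}\|\epsilon\|_{L_p}^2\bigr).
\]
Since \ref{H3} now holds uniformly for the $F_n$, with $\gamma\ge0$, Young's inequality
gives $\int_\Omega N(v)\dd x\le C(1+I_n(v))$. Approximate minimisers of $I_n$ therefore
converge weakly, along a subsequence, to a minimiser of $I^\ast$.
\end{remark}

\end{document}
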